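# The Conjecture of Haploid Genetics under Weak Selection

Claude

*Autonomous unpublished manuscript*

### No Stable Polymorphic Equilibrium, for Any Number of Genes

## Abstract

It is widely believed that constant selection cannot hold a haploid population at a stable polymorphic equilibrium. Mehta, Panageas and Piliouras proved this for two genes, after replacing the population by the product of its allele frequencies. That replacement turns evolution into the Multiplicative Weights Updates Algorithm (MWUA).

We prove the conjecture for the exact dynamics of selection and recombination under weak selection. If all fitnesses lie in $[1-s,1+s]$, and $s$ is below a threshold that depends only on the smallest recombination fraction, then every equilibrium with variation in fitness is linearly unstable. The threshold does not depend on the number of genes, the number of alleles or the fitness landscape, and no genericity is assumed. For unlinked genes it is an absolute constant.

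We also show that instability of equilibria cannot be strengthened to almost sure loss of diversity. For a fixed number of unlinked genes and every $s>0$, there are landscapes on which the population is attracted to a cycle that keeps every gene polymorphic. MWUA has no such cycles.

## 1 Introduction

Selection feeds on genetic variation, and whether it can also preserve variation is one of the oldest questions of population genetics. In diploids it can, because a heterozygote may be fitter than both homozygotes. Haploids have no heterozygotes, and selection with constant fitnesses is expected to remove their diversity.

Chastain, Livnat, Papadimitriou and Vazirani [5] brought this question to computer science. They observed that under weak selection, genes behave approximately like agents running MWUA in a coordination game. In their commentary, Barton, Novak and Paixão [2] recalled the belief that haploid selection cannot maintain a stable polymorphic equilibrium, and noted that no proof seemed to exist. Mehta, Panageas and Piliouras [13] then showed that in generic two-agent coordination games MWUA almost always converges to a pure equilibrium.

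MWUA, however, follows only product distributions, and selection drives a population away from them [14]. The discarded correlations are small, but they can decide stability. An interaction among $k\ge3$ genes may leave the linearization of MWUA at an equilibrium exactly neutral. With unlinked genes, stability then depends on terms of order $s^22^{-k}$ that MWUA omits. Classical perturbation theory [15, 16] excludes such cases by assuming hyperbolicity, and the selection strength it tolerates depends on the landscape. It gives no single $s>0$ at which the conjecture holds for all landscapes.

**Our results.** We study the exact two-parent dynamics, with any number of loci and alleles and with recombination fractions at least $r$. There are absolute constants $c,C>0$ such that, if $s\le cr^C$, every equilibrium at which fitness varies is linearly unstable. In particular, *no polymorphic equilibrium is asymptotically stable* (Theorem 9). Under the genericity assumption of [13], almost every trajectory that converges ends in a single genotype (Theorem 10).

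Convergence itself can fail. For a fixed number of unlinked loci and every $s>0$, an open set of landscapes has an open set of trajectories that never converge and never lose an allele (Theorem 14). So under weak selection the conjecture is true for equilibria and false for general attractors.

Technically, we isolate the eigenvalues near $1$ and write them as the spectrum of $I+Z$, where $Z$ has one row for each independent allele frequency. Pairwise interactions make $\operatorname{tr}Z^2$ positive. Higher interactions make $\operatorname{tr}Z$ positive, through correlations that MWUA ignores. We show that $\operatorname{tr}(Z+bZ^2)>0$ for a suitable $b$, which forces instability. This positive quantity can be exponentially small in the number of genes. Every error must therefore be small *relative to it*, with no loss when summed over loci. We achieve this by following the ancestry of one locus at a time.

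**Biological interpretation.** When selection is weak relative to recombination, no pattern of epistasis, however many genes it involves, can balance a haploid polymorphism at rest. Diversity can still survive in motion. Each gene experiences the others as an environment, and if that environment oscillates it can protect the variation that drives the oscillation.

## 2 Related work

**MWUA and genetics.** The instability arguments in [12, 13] use the trace of the squared Jacobian, and our use of $\operatorname{tr}Z^2$ comes from there. Meir and Parkes [14] emphasized that the exact dynamics does not preserve product distributions. Edhan, Hellman and Nehama [6] state monomorphic convergence results, including for linked loci, by way of potential games. We do not use these. Theorem 14 shows that no such statement holds for all landscapes under the recursion (1) below.

**Haploid selection.** Exact results cover two loci with two alleles [1, 7], special two-locus multiallelic cases [18], and additive fitnesses [11]. Novak and Barton [17] proved that constant selection eliminates variation for arbitrary epistasis if linkage equilibrium is assumed. For strong linkage disequilibrium they gave numerical evidence. To our knowledge, no earlier theorem treats the exact multilocus dynamics for all landscapes of a fixed selection strength.

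**Weak selection and cycles.** Nagylaki [15] and Nagylaki, Hofbauer and Brunovský [16] developed the reduction to quasi-linkage equilibrium, and [16] proves convergence under hyperbolicity. Section 6 carries this reduction to second order, in the moment coordinates of [3]. Stable cycles are known for diploids [9] and in the presence of gene conversion [19]. Novak and Barton [17] showed that externally imposed fluctuations can protect a haploid polymorphism when linkage disequilibrium changes sign. Our cycle uses a similar effect, but generates the fluctuations itself.

## 3 Preliminaries

**Notations.** We write $[n]=\{1,\dots,n\}$ and abbreviate $U\cup\{i\}$ to $U\cup i$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_{HS}$. In Sections 3–5, both $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cr^{-C}b$ for an absolute constant $C$. There we assume $s\le cr^{C}$, strengthening this assumption finitely many times to absorb small terms.

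### 3.1 Selection and recombination

Locus $i\in[n]$ has a finite set $A_i$ of alleles, and $X=\prod_iA_i$ is the set of genotypes. A *landscape* is a function $w:X\to[1-s,1+s]$. A population is a probability distribution $p$ on $X$.

Meiosis follows the standard model without interference. Signs $\sigma_1,\dots,\sigma_n$ record which parent supplies each locus. The sign $\sigma_1$ is uniform, and $\sigma_{i+1}\ne\sigma_i$ independently with probability $r_i\in[r,1/2]$, where $r>0$. The case $r_i\equiv1/2$ is that of *unlinked* loci. Put $\mathbf S=\{i:\sigma_i=1\}$, and write $\mathbb P,\mathbb E$ for probability and expectation over $\mathbf S$. One generation is the map

$$F(p)=\mathbb E\,[\,q_{\mathbf S}\otimes q_{\mathbf S^c}],\qquad q(x)=\frac{w(x)p(x)}{\sum_yw(y)p(y)},\tag{1}$$

where $q_S$ is the marginal of $q$ on $S$. Applying selection after recombination gives a conjugate map.

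An *equilibrium* is a fixed point of $F$. It is *polymorphic* if it is not a point mass, and *neutral* if $w$ is constant on its support. It is *linearly unstable* if $DF$ has an eigenvalue of modulus greater than $1$ there.

For disjoint $U,V$, let $\kappa(U,V)=\mathbb P(U\subseteq\mathbf S,\,V\subseteq\mathbf S^c)$, and let $\tau_W=\kappa(W,\emptyset)$.

**Lemma 1.** *Let $U,V$ be disjoint and $i\notin U\cup V$.*

*(a) $\kappa(U,V)\le\tau_{U\cup V}$, and $\tau_W\le\frac12(1-r)^{|W|-1}$ for $W\neq\emptyset$. In particular $\tau_V\le2\tau_{V\cup i}$.*

*(b) $r^2\le\kappa(U\cup i,V)/\kappa(U,V\cup i)\le r^{-2}$.*

*(c) $\kappa(U,V)\le\tau_U\tau_V$.*

*(d) $\mathbb E(\sum_jc_j\sigma_j)^2\le r^{-1}\sum_jc_j^2$ for all real $c_j$.*

*Proof.* For $j<l$ we have $\mathbb E\sigma_j\sigma_l=\prod_{j\le k<l}(1-2r_k)$. The covariance matrix thus has nonnegative entries and row sums at most $1/r$, which gives (d).

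On any subset of loci, the signs again form a symmetric Markov chain with switching probabilities in $[r,1/2]$. A pattern with no switch is the most likely one, which gives (a). Changing one sign alters at most two transition factors, which gives (b).

Since $r_k\le1/2$, the chain can be realized as an increasing function of independent uniform variables. Harris's inequality [8] says that an increasing event and a decreasing event are then negatively correlated. This is (c). ∎

### 3.2 Functions on a product space

Fix a product distribution $\mu=\bigotimes\mu_i$ of full support. Let $H=L^2(\mu)$, with mean $E$. Let $M_i$ average over $x_i$, and put $D_i=I-M_i$. Every $\phi\in H$ has the orthogonal Hoeffding decomposition

$$\phi=\sum_{W\subseteq[n]}\phi^W,\qquad \phi^W=\prod_{i\in W}D_i\prod_{i\notin W}M_i\,\phi .$$

Let $H^k$ be the span of the components with $|W|=k$. Then $H^1=\bigoplus_iH_i$, where $H_i$ consists of the mean-zero functions of $x_i$. Let $\Pi$ be the orthogonal projection onto $H^1$.

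Write $\phi_S=E[\phi\mid x_S]=\sum_{W\subseteq S}\phi^W$, and define

$$T\phi=\mathbb E\,\phi_{\mathbf S}=\sum_W\tau_W\phi^W,\qquad\phi*\psi=\mathbb E\,[\phi_{\mathbf S}\psi_{\mathbf S^c}].$$

The product $*$ is symmetric and $1*\phi=T\phi$. Since $\|\phi_S\psi_{S^c}\|=\|\phi_S\|\|\psi_{S^c}\|$,

$$\|\phi*\psi\|\le\langle\phi,T\phi\rangle^{1/2}\|\psi\|.\tag{2}$$

Now fix a locus $i$. Let $H_{-i}$ be the space of functions that do not depend on $x_i$. For $a\in A_i$, let $\phi^{(a)}\in H_{-i}$ be $\phi$ with $x_i$ set to $a$. Write $E_a$ for the average over $a\sim\mu_i$, and $\mathbb E_i$ for expectation given $i\in\mathbf S$. On $H_{-i}$ define

$$T_i^+\phi=\mathbb E_i\phi_{\mathbf S},\qquad T_i^-\phi=\mathbb E_i\phi_{\mathbf S^c},\qquad|\phi|_i^2=\langle\phi,T_i^+\phi\rangle .$$

These two operators multiply $\phi^V$ by $2\tau_{V\cup i}$ and by $2\kappa(\{i\},V)$ respectively. By Lemma 1,

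$$r^2T_i^+\le T_i^-\le T_i^+\le I.\tag{3}$$

Both $T$ and $T_i^+$ fix the constants and are at most $1-r$ on mean-zero functions. For $\phi\in H$ put

$$[\phi]_i^2=E_a\big|(D_i\phi)^{(a)}\big|_i^2=2\sum_{W\ni i}\tau_W\|\phi^W\|^2,\qquad[\phi]^2=\sum_i[\phi]_i^2 .$$

Lemma 1(a) gives $[\phi]_i\le\|\phi\|$ and $[\phi]\lesssim\|\phi\|$. It also shows that the $H^2$ component of $\phi$ has norm at most $[\phi]$. If $E\phi=0$, then $\langle\phi,T\phi\rangle\le[\phi]^2$.

Finally, for $\chi,\phi,\psi\in H_{-i}$, set

$$t_i(\chi,\phi,\psi)=\mathbb E_i\langle\chi,\phi_{\mathbf S}\psi_{\mathbf S^c}\rangle=\sum_{U,V}2\kappa(U\cup i,V)\,\langle\chi^{U\cup V},\phi^U\psi^V\rangle,\tag{4}$$

where the sum runs over disjoint $U,V\subseteq[n]\setminus i$. Note that

$$t_i(\chi,\phi,1)=\langle\chi,T_i^+\phi\rangle,\qquad t_i(\chi,1,\psi)=\langle\chi,T_i^-\psi\rangle,\qquad t_i(1,\phi,\psi)=E\phi\,E\psi .$$

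**Lemma 2.** *$|t_i(\chi,\phi,\psi)|$ is at most $|\chi|_i\|\phi\|\|\psi\|$, and also at most $\|\chi\|\,|\phi|_i\,|\psi|_i$.*

*Proof.* Put $k(U,V)=2\kappa(U\cup i,V)$. For each $W$, these numbers sum to $1$ over the splittings $W=U\sqcup V$, and each is at most $2\tau_{W\cup i}$.

For the first bound, apply Cauchy–Schwarz in (4) to the factors $k\|\chi^{U\cup V}\|$ and $\|\phi^U\|\|\psi^V\|$. For the second, use the factors $\sqrt k\|\chi^{U\cup V}\|$ and $\sqrt k\|\phi^U\|\|\psi^V\|$. Then use $k(U,V)\le2\tau_{U\cup i}\cdot2\tau_{V\cup i}$, which follows from Lemma 1(a) and (c). ∎

## 4 Equilibria Are Close to Product Distributions

Fix an equilibrium $p$. Every value of $\mathbf S$ has positive probability, so the support of $p$ is a product set. Populations on that set form an invariant face, and we restrict to it.

Rescale $w$ so that $\sum wp=1$. Put $h=w-1$ and $\epsilon=\max|h|\le2s/(1-s)$. Let $\mu$ be the product of the one-locus marginals of $p$, and write

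$$u=p/\mu=1+\beta,\qquad g=wu=1+\gamma,\qquad e=[\gamma].$$

The equilibrium equation is $u=g*g$. Recombination preserves one-locus marginals, so $\beta$ and $\gamma$ have components only in degrees $|W|\ge2$. They satisfy

$$\beta=2T\gamma+\gamma*\gamma,\qquad\gamma=\beta+hu.\tag{5}$$

The number $e$ will measure the instability. It can be far smaller than $\epsilon$.

**Lemma 3.** *We have $\|\gamma\|\le4\epsilon/r$, $e\lesssim\epsilon$ and $\|\beta\|\lesssim e$. Moreover, $e=0$ if and only if $p$ is neutral, and in that case $p=\mu$.*

*Proof.* For $\rho\in[0,1]$ let $\|\phi\|_\rho^2=\sum_W\rho^{|W|}\|\phi^W\|^2$. This is the squared norm of $\prod_i(M_i+\sqrt\rho D_i)\phi$. That operator preserves positivity, and $|hu|\le\epsilon u$ pointwise. Hence $\|hu\|_\rho\le\epsilon\|u\|_\rho$.

Let $x(\rho)=\|\gamma\|_\rho$. The first equation in (5) gives $\|\beta\|_\rho\le(1-r)x+x^2$. The second then gives

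$$x\le\epsilon+(1+\epsilon)\big((1-r)x+x^2\big).$$

For $\epsilon\le r^2/5$ this excludes $x=r/2$. Since $x(0)=0$ and $x$ is continuous, $x(1)<r/2$. The displayed inequality now gives $x(1)\le\epsilon+(1-r/4)x(1)$, so $\|\gamma\|\le4\epsilon/r$ and $e\lesssim\epsilon$.

By (2) and (5), $\|\beta\|\le2e+e\|\gamma\|$. If $e=0$, then $\gamma=\beta=0$ and $w=1$. Conversely, if $p$ is neutral, then $\epsilon=0$, so $\gamma=\beta=0$. ∎

Write perturbations of $p$ as densities relative to $\mu$. The derivative of $F$ is then $\phi\mapsto L\phi-2\langle w,\phi\rangle u$ on mean-zero functions, where

$$L\phi=2\,g*(w\phi).$$

Since $Lu=2u$, this derivative is conjugate to the map that $L$ induces on $H/\mathbb Ru$. So *every eigenvalue of $L$ other than $2$ is an eigenvalue of $DF(p)$*. By (2) and Lemma 3,

$$\|L-2T\|\lesssim\epsilon.\tag{6}$$

The operator $2T-I$ is self-adjoint with kernel $H^1$. It equals $1$ on constants and is at most $-r$ in degrees two and higher.

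For each locus $i$, split $L=L_i^++L_i^-$ according to whether the perturbed parent supplies that locus:

$$L_i^+\phi=\mathbb E_i[(w\phi)_{\mathbf S}\,g_{\mathbf S^c}],\qquad L_i^-\phi=\mathbb E_i[g_{\mathbf S}\,(w\phi)_{\mathbf S^c}].$$

The operator $L_i^+$ fixes $u$ and commutes with multiplication by functions of $x_i$. In terms of (4),

$$\langle\chi,L_i^+\phi\rangle=E_a\,t_i\big(\chi^{(a)},(w\phi)^{(a)},M_ig\big),\qquad\langle\chi,L_i^-\phi\rangle=E_a\,t_i\big(\chi^{(a)},g^{(a)},M_i(w\phi)\big).\tag{7}$$

Choose an orthonormal basis $(f_\alpha)$ of each $H_i$. With $i$ understood, write

$$\delta_a=(D_i\gamma)^{(a)}=\sum_\alpha f_\alpha(a)\,M_i(f_\alpha\gamma).$$

Then $E\delta_a=0$ for every $a$, and $\sum_\alpha|M_i(f_\alpha\gamma)|_i^2=E_a|\delta_a|_i^2=[\gamma]_i^2$.

Define maps $Y,R,R_0:H^1\to H$ by

$$Yf=uf,\qquad R=(L-I)Y,\qquad R_0f=T_i^-M_i(f\gamma)\quad(f\in H_i).$$

The next lemma says that the functions $uf$ are approximately fixed by $L$.

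**Lemma 4.**

*(a) $\|R_0\|_{HS}\le e$ and $\|R-R_0\|_{HS}\lesssim\epsilon e$.*

*(b) $\|Yf-f\|\lesssim\epsilon\|f\|$ for $f\in H^1$.*

*(c) $\|g\phi\|\lesssim\|\phi\|$ for $\phi\in H^1$ and for $\phi\in H^2$.*

*Proof.* (a) For $f\in H_i$ we have $L_i^+(uf)=uf$, so $Rf=L_i^-(uf)$. By (7),

$$\langle\chi,(R-R_0)f\rangle=E_a\,t_i\big(\chi^{(a)},\gamma^{(a)},M_i(f\gamma)\big).$$

Lemma 2 gives $\|(R-R_0)f\|\le\|\gamma\|\,|M_i(f\gamma)|_i$, and (3) gives $\|R_0f\|\le|M_i(f\gamma)|_i$. Square and sum over the basis.

(b) Consider the matrix $\langle f_\alpha,\beta f_{\alpha'}\rangle$. Its entries within one locus vanish, and its other entries are the coefficients of the $H^2$ component of $\beta$. Hence $\|\Pi Yf-f\|\le\sqrt2\|\beta\|\|f\|$. Also, by (a) and (6),

$$r\|(I-\Pi)Yf\|\le\|(2T-I)Yf\|\lesssim e\|f\|+\epsilon\|Yf\|.$$

Combining the two bounds and absorbing the last term proves (b).

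(c) By (b), $\|gf\|\le2\|f\|$ on $H^1$. Let $m$ be the norm of multiplication by $g$ on $H^2$, and take $\phi\in H^2$ with $\|\phi\|=1$.

For fixed $S$, write $\phi=\phi_S+\phi_{S^c}+\phi_\times$. The last term lies in the tensor product of the degree-one spaces on $S$ and on $S^c$. On each factor, multiplication by $g_S$ or $g_{S^c}$ has norm at most $2$, because $g_Sf=(gf)_S$ for $f$ depending only on $x_S$. Thus $\|g_Sg_{S^c}\phi_\times\|\le4$.

Put $B=g_S\phi_S$ and $B'=g_{S^c}\phi_{S^c}$. They are independent, their means have absolute value at most $\|\gamma\|\le1$, and $\|B\|\le m\|\phi_S\|$, $\|B'\|\le m\|\phi_{S^c}\|$. Therefore

$$\|Bg_{S^c}+B'g_S\|\le m\big(\|\phi_S\|^2+\|\phi_{S^c}\|^2\big)^{1/2}+\sqrt2+2m\|\gamma\|.$$

Now $u\phi=\mathbb E[g_{\mathbf S}g_{\mathbf S^c}\phi]$, and $\mathbb E(\|\phi_{\mathbf S}\|^2+\|\phi_{\mathbf S^c}\|^2)\le1-r$. It follows that

$$m\le(1+\epsilon)\big(m\sqrt{1-r}+2m\|\gamma\|+6\big),$$

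and so $m\lesssim1$. ∎

## 5 Instability of Polymorphic Equilibria

### 5.1 Reproductive values

We now construct approximate left eigenvectors of $L$. We use one for each allele, built from the long-run reproductive value of a copy of that allele in each genetic background.

One elementary estimate is needed repeatedly. Suppose that $\mathcal L$ is within $O(\epsilon)$ of $T$ or of $T_i^+$ in operator norm, and that $\|\omega-1\|\lesssim\epsilon$. Then every $y$ satisfies

$$\|y\|\lesssim\|\mathcal Ly-y\|+|\langle y,\omega\rangle|.\tag{8}$$

Indeed, $r\|y-Ey\|\le\|\mathcal Ly-y\|+O(\epsilon\|y\|)$ and $|Ey|\le|\langle y,\omega\rangle|+O(\epsilon\|y\|)$.

**Lemma 5.** *There are $v,v_1,\dots,v_n\in H$ with*

$$L^*v=2v,\qquad\langle v,u\rangle=1,\qquad(L_i^+)^*v_i=v_i,\qquad\langle v_i^{(a)},u^{(a)}\rangle=1\ \text{ for all }i,a.$$

*They satisfy:*

*(a) for all $i$ and $a$, each of $u^{(a)},g^{(a)},v_i^{(a)}$ is within $O(\epsilon)$ of $1$ in norm;*

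*(b) $\|v-g\|\lesssim e$ and $\|v/w-1\|\lesssim e$;*

*(c) $\sum_i\|v_i-v\|^2\lesssim e^2$.*

*Proof.* (a) On the section $x_i=a$, the operator $L_i^+$ acts as the operator $\mathcal L_a$ given by $\langle\chi,\mathcal L_a\phi\rangle=t_i(\chi,w^{(a)}\phi,M_ig)$. By Lemma 2, $\|\mathcal L_a-T_i^+\|\lesssim\epsilon$. Also $\mathcal L_au^{(a)}=u^{(a)}$ and $Eu^{(a)}=1$. Apply (8) with $y=u^{(a)}-1$ and $\omega=1$. This proves the claim for $u^{(a)}$, and hence for $g^{(a)}$.

The adjoint $\mathcal L_a^*$ also has a nonzero fixed vector. By (8) with $\omega=u^{(a)}$, this vector is not orthogonal to $u^{(a)}$. Normalize it to define $v_i^{(a)}$, and apply (8) to $v_i^{(a)}-1$.

(b) In the same way, $L^*/2$ has a fixed vector $v$ with $\langle v,u\rangle=1$. By (2), the operator $B\phi=g*\phi$ satisfies $\|B-T\|\le e$. Thus

$$\tfrac12L^*g-g=w\big((B^*-T)g+T\gamma-\beta\big)$$

has norm $O(e)$. Also $\langle v-g,u\rangle=-\langle\gamma,\beta\rangle=O(e)$. By (8), $\|v-g\|\lesssim e$. The second bound follows from $v/w-1=(v-g)/w+\beta$.

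(c) Since $L^*v=2v$,

$$\rho_i:=(L_i^+)^*v-v=\tfrac12(L_i^+-L_i^-)^*v=w\,\mathbb E\big[\sigma_i\big((vg_{\mathbf S^c})_{\mathbf S}-1\big)\big].$$

Here $(vg_{S^c})_S-1=(v-1)_S+(v\gamma_{S^c})_S$, and the last term has norm at most $\|v\|\|\gamma_{S^c}\|$. The dual form of Lemma 1(d) states that $\sum_i\|\mathbb E\sigma_i\xi\|^2\le r^{-1}\mathbb E\|\xi\|^2$ for any $H$-valued function $\xi$ of $\mathbf S$. Together with (b), it gives

$$\sum_i\|\rho_i\|^2\lesssim\langle v-1,T(v-1)\rangle+\langle\gamma,T\gamma\rangle\lesssim e^2 .$$

Apply (8) with $\mathcal L=\mathcal L_a^*$, $y=v^{(a)}-v_i^{(a)}$ and $\omega=u^{(a)}$. Squaring, averaging over $a$ and summing over $i$ gives

$$\sum_i\|v-v_i\|^2\lesssim\sum_i\|\rho_i\|^2+\|\Pi(vu)\|^2 .$$

Finally, for $f\in H^1$ we have $\langle f,vu\rangle=\langle v/w-1,gf\rangle$. By (b) and Lemma 4(c), this is $O(e\|f\|)$. ∎

Put $\nu_a=(D_iv_i)^{(a)}$. Since $[v_i]_i\le\|v_i-v\|+[v]_i$ and $[v]\lesssim e$,

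$$\sum_iE_a\big(|\nu_a|_i^2+|\delta_a|_i^2\big)\lesssim e^2.\tag{9}$$

For $\psi\in H_{-i}$, let $\theta_\psi(a)=t_i(v_i^{(a)},g^{(a)},\psi)$. Multilinearity and $E\delta_a=0$ give

$$\theta_\psi(a)=t_i(M_iv_i,M_ig,\psi)+\langle\nu_a,T_i^-\psi\rangle+t_i(\nu_a,\gamma^{(a)},\psi)+t_i(M_iv_i-1,\delta_a,\psi).\tag{10}$$

The first term does not depend on $a$. By Lemmas 2 and 5(a), the last two terms are

$$O\big(\epsilon(|\nu_a|_i+|\delta_a|_i)\|\psi\|\big).\tag{11}$$

The next lemma is the source of the sign in the main theorem. To leading order, the backgrounds with which an allele is associated are those in which it has high reproductive value.

**Lemma 6.** $\sum_iE_a|\nu_a-\delta_a|_i^2\lesssim\epsilon^2e^2$.

*Proof.* The fixed-point equations for $v_i$ and $u$ read

$$\langle(v_i/w)^{(a)},\phi\rangle=t_i(v_i^{(a)},\phi,M_ig),\qquad\langle\chi,u^{(a)}\rangle=t_i(\chi,g^{(a)},M_ig).$$

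Subtract their averages over $a$, and write $M_ig=1+M_i\gamma$. Lemma 2 gives

$$\|(D_i(v_i/w))^{(a)}-T_i^+\nu_a\|\lesssim\epsilon|\nu_a|_i,\qquad\|(D_iu)^{(a)}-T_i^+\delta_a\|\lesssim\epsilon|\delta_a|_i .$$

Next, $v_i-g=(v_i/w-u)+b_i$, where

$$b_i=\frac hw(v_i-v)+\frac hw(v-g).$$

Use $[\cdot]_i\le\|\cdot\|$ for the first summand. For the second, which does not depend on $i$, use $[\cdot]\lesssim\|\cdot\|$. Lemma 5 then gives $\sum_i[b_i]_i^2\lesssim\epsilon^2e^2$. So by (9), $z_a=\nu_a-\delta_a$ satisfies

$$\sum_iE_a|(I-T_i^+)z_a|_i^2\lesssim\epsilon^2e^2 .$$

Since $I-T_i^+\ge r$ on mean-zero functions, this controls $z_a-Ez_a$.

It remains to bound $Ez_a=E\nu_a$. Take $\psi=M_ig$ in (10). Then $\theta_\psi(a)=\langle v_i^{(a)},u^{(a)}\rangle=1$, and $\langle\nu_a,T_i^-\psi\rangle=E\nu_a+O(\epsilon|\nu_a|_i)$. By (11), $E\nu_a$ is within $O(\epsilon(|\nu_a|_i+|\delta_a|_i))$ of a number that does not depend on $a$. Its average over $a$ is zero. Hence (9) gives $\sum_iE_a(E\nu_a)^2\lesssim\epsilon^2e^2$. ∎

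### 5.2 The trace inequality

Define $\Lambda,Q:H\to H^1$ by

$$\langle f,\Lambda\phi\rangle=\langle fv_i,\phi\rangle\quad(f\in H_i),\qquad Q=\Lambda(L-I).$$

Since $(L_i^+)^*$ fixes $fv_i$, formula (7) gives

$$\langle f,Q\phi\rangle=E_a\big[f(a)\,\theta_{M_i(w\phi)}(a)\big]\qquad(f\in H_i).\tag{12}$$

Let $J$ be the restriction of $R_0^*$ to $H^1$. For $f\in H_i$ and $f'\in H_j$, the entry $\langle f,Jf'\rangle$ is $2\kappa(\{i\},\{j\})\langle\gamma,ff'\rangle$ if $i\ne j$, and zero if $i=j$. So $J$ is symmetric, and $\|J\|_{HS}\le e$.

**Lemma 7.** *We have $\|Q-R_0^*\|_{HS}\lesssim\epsilon e$, $\ \|QY-J\|_{HS}\lesssim\epsilon e$ and $\|\Lambda Y-I\|_{HS}\lesssim e$.*

*Proof.* For $f\in H_i$ we have $\langle f,R_0^*\phi\rangle=E_a[f(a)\langle\delta_a,T_i^-M_i\phi\rangle]$. Comparing with (10)–(12), we get

$$\langle f,Q\phi-R_0^*(w\phi)\rangle=E_a\big[f(a)\langle k_a,M_i(w\phi)\rangle\big],$$

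for vectors $k_a$ with $\|k_a\|\lesssim|\nu_a-\delta_a|_i+\epsilon(|\nu_a|_i+|\delta_a|_i)$. Bessel's inequality gives $\sum_\alpha\|E_af_\alpha(a)k_a\|^2\le E_a\|k_a\|^2$. Sum over $i$, using (9) and Lemma 6. Replacing $w\phi$ by $\phi$ costs at most $\epsilon\|R_0\|_{HS}$. This proves the first bound. The second follows from it and Lemma 4(b).

The diagonal blocks of $\Lambda Y$ are identities, by the normalization of $v_i$. Pair the other entries with coefficients $c_{\alpha\alpha'}$ whose squares sum to $1$. Let $\phi_i=\sum c_{\alpha\alpha'}f_\alpha f_{\alpha'}\in H^2$, summed over $\alpha$ at locus $i$ and $\alpha'$ at other loci. Then $\sum_i\|\phi_i\|^2=1$, and $\phi=\sum_i\phi_i$ has norm at most $\sqrt2$. The pairing equals

$$\sum_i\langle v_i,u\phi_i\rangle=\sum_i\Big\langle\frac{v_i-v}{w},\,g\phi_i\Big\rangle+\Big\langle\frac vw-1,\,g\phi\Big\rangle+\langle\gamma,\phi\rangle .$$

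Each of the three terms is $O(e)$, by Lemmas 4(c) and 5. ∎

**Lemma 8.** $\operatorname{tr}(QY)\ge r^2e^2-O(\epsilon e^2)$.

*Proof.* By (12) and the expansion of $\delta_a$ in the basis,

$$\operatorname{tr}(QY)=\sum_iE_a\,\theta_{\delta_a}(a).$$

Insert $\psi=\delta_a$ into (10). The first term averages to zero. By (3), the second is at least $r^2|\delta_a|_i^2-|\nu_a-\delta_a|_i|\delta_a|_i$. By Lemma 6, its total is at least $r^2e^2-O(\epsilon e^2)$. The fourth term is $O(\epsilon|\delta_a|_i^2)$, by the second bound in Lemma 2.

Split the third term as

$$t_i(\nu_a,\delta_a,\delta_a)+t_i\big((D_i(v_i-v))^{(a)},M_i\gamma,\delta_a\big)+t_i\big((D_iv)^{(a)},M_i\gamma,\delta_a\big).$$

The first piece is $O(\epsilon|\delta_a|_i^2)$. The average of the second is at most $\|v_i-v\|\,\|\gamma\|\,[\gamma]_i$ in absolute value. Both contribute $O(\epsilon e^2)$ in total.

By (4), the total contribution of the last piece is

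$$\sum_i\ \sum_{U,V\not\ni i}2\kappa(U\cup i,V)\,\langle v^{U\cup V\cup i},\gamma^U\gamma^{V\cup i}\rangle .$$

Rename $V\cup i$ as $V$ and apply Lemma 1(b). The absolute value of the sum is at most

$$2r^{-2}\sum_{U,V}|V|\,\kappa(U,V)\,\|v^{U\cup V}\|\,\|\gamma^U\|\,\|\gamma^V\|,$$

where $U,V$ are disjoint and nonempty. By Cauchy–Schwarz and Lemma 1(c), this is at most

$$r^{-2}e^2\Big(\sum_{W\ne\emptyset}\|v^W\|^2\ \mathbb E\Big[\frac{|W|}{|\mathbf S\cap W|}\,;\ \mathbf S\cap W\neq\emptyset\Big]\Big)^{1/2}.$$

Chebyshev's inequality and Lemma 1(d) give $\mathbb P(|\mathbf S\cap W|<|W|/4)\le4/(r|W|)$. So the expectation is at most $4+4/r$. Since $\|v-1\|\lesssim\epsilon$, this piece is also $O(\epsilon e^2)$. ∎

We can now prove the main result.

**Theorem 9.** *There are absolute constants $c,C>0$ with the following property. Take any number of loci and alleles, recombination fractions in $[r,1/2]$, and any landscape with values in $[1-s,1+s]$, where $s\le cr^C$. Then every non-neutral equilibrium of (1) is linearly unstable, already within the face spanned by its support. No polymorphic equilibrium is asymptotically stable.*

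*Proof.* Let $p$ be non-neutral, so that $e>0$. Put $A=L-I$ and $A_0=2T-I$. Let $P$ be the spectral projection of $A$ for the disc $|z|<r/2$, and let

$$G=\frac1{2\pi\mathrm i}\oint_{|z|=r/2}(A-z)^{-1}\frac{dz}z,\qquad\text{so that}\quad AG=GA=I-P.$$

Define $G_0$ from $A_0$ in the same way. By (6) and the resolvent identity, $P$ has rank $\dim H^1$ and $\|G-G_0\|\lesssim\epsilon$. The operator $G_0$ has norm at most $1/r$ and is negative semidefinite on mean-zero functions.

Using $\Lambda A=Q$ and $AY=R$, we obtain

$$N:=\Lambda PY=\Lambda Y-QG^2R,\qquad K:=\Lambda APY=QY-QGR .$$

By Lemmas 4 and 7, $\|N-I\|_{HS}\lesssim e$ and $\|K-J\|_{HS}\lesssim\epsilon e$. In particular $N$ is invertible, so $PY$ maps $H^1$ bijectively onto the range of $P$. In these coordinates, the restriction of $A$ to that range is $Z=N^{-1}K$. Moreover $\|Z-J\|_{HS}\lesssim\epsilon e$.

The range of $R_0$ consists of mean-zero functions. Therefore

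$$\operatorname{tr}(QGR)=\operatorname{tr}(R_0^*G_0R_0)+O(\epsilon e^2)\le O(\epsilon e^2).$$

Write $j=\|J\|_{HS}$. We have $|\operatorname{tr}Z-\operatorname{tr}K|\le\|N^{-1}-I\|_{HS}\|K\|_{HS}$, and $J$ is symmetric. With Lemma 8, this gives a constant $C_1\lesssim1$ such that

$$\operatorname{tr}Z\ge r^2e^2-C_1ej-O(\epsilon e^2),\qquad\operatorname{tr}Z^2\ge j^2-O(\epsilon e^2).$$

Take $b=C_1^2/(2r^2)$, so that $C_1ej\le r^2e^2/2+bj^2$. For $s\le cr^C$ we obtain

$$\operatorname{tr}(Z+bZ^2)\ge r^2e^2/4>0,\qquad b\|Z\|\le1 .$$

If an eigenvalue $z$ of $Z$ has real part $x\le0$, then $\operatorname{Re}(z+bz^2)\le x(1+bx)\le0$. So some eigenvalue $z$ has positive real part. Then $1+z$ is an eigenvalue of $L$, it differs from $2$, and $|1+z|>1$. This proves linear instability.

A linearly unstable equilibrium is not stable. A neutral polymorphic equilibrium is a product distribution by Lemma 3, and every product distribution on its support is also an equilibrium. It is therefore not isolated, and so not asymptotically stable. ∎

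The center-stable manifold argument of [13] now applies. The details are in Appendix A.

**Theorem 10.** *Under the hypotheses of Theorem 9, the initial populations that converge to a non-neutral equilibrium form a set of Lebesgue measure zero. Suppose in addition that genotypes differing at exactly one locus have different fitnesses. Then, outside a set of initial populations of measure zero, every convergent trajectory converges to a single genotype.*

## 6 Stable Cycles under Arbitrarily Weak Selection

We now show that the word "convergent" cannot be removed from Theorem 10. This section has its own notation. Loci are unlinked and have alleles $\pm1$. We choose a small $\eta$, then a large $k$, and finally a small $\epsilon$.

We use the following case of the persistence theorem for normally hyperbolic manifolds.

**Theorem 11** (Hirsch, Pugh and Shub [10]). *Let $\mathcal N$ be a compact invariant manifold of a smooth local diffeomorphism. Suppose that its normal bundle is contracted exponentially, and that the derivatives of all forward and backward iterates along $\mathcal N$ are bounded. For each $\ell\ge1$, every sufficiently $C^\ell$-close map has a unique invariant manifold near $\mathcal N$. This manifold is $C^\ell$-close to $\mathcal N$, and its normal bundle is contracted exponentially. For a smooth family of maps, it is jointly $C^\ell$ in the parameter.*

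### 6.1 The landscape

Take $n=8k$ loci, divided into two *groups* $a=1,2$. Each group consists of $k$ *blocks* of four loci. For a block $B$, let

$$P_B(x)=(x_{B1}-x_{B2})(x_{B3}-x_{B4}).$$

Let $\bar x\in\mathbb R^2$ be the pair of group averages of $x$, and let $\bar x^B$ be the same pair computed without block $B$. For $y\in\mathbb R^2$ put $d_a=1-y_a^2$ and

$$G_1=y_1+y_2,\qquad G_2=y_2-y_1,$$

$$\Phi_0=\tfrac23\big(\eta^2|y|^2+y_1^3y_2-y_1y_2^3\big),\qquad\Phi=\Phi_0-\tfrac23\sum_bd_b^2G_b^2 .$$

For a block $B$ in group $a$, write $G_B=G_a(\bar x^B)$. The landscape is

$$w_\epsilon=1+\epsilon f+\epsilon^2\tilde f,\qquad f=\sum_BP_BG_B,\qquad\tilde f=4k\,\Phi(\bar x).$$

We identify $f$ and $\tilde f$ with their multilinear extensions to $[-1,1]^n$. Subscripts denote partial derivatives. Note that $f$ is already a multilinear cubic.

Let $\mathcal G$ be the group generated by the permutations of blocks within a group and by the permutations $(12)(34)$ and $(13)(24)$ within any one block. The landscape is invariant under $\mathcal G$. It is also invariant under the map that negates $x$ and swaps the first two loci of every block.

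Let $m_i$ be the population mean of $x_i$, and put $d_i=1-m_i^2$. The vectors $m$ fixed by $\mathcal G$ form a plane $\Sigma$, on which $m_i=y_a$ throughout group $a$. The additional symmetry acts on $\Sigma$ as $y\mapsto-y$.

### 6.2 Reduction to allele frequencies

**Lemma 12.** *For small $\epsilon$, the map $F$ has a locally invariant, normally attracting manifold, parametrized by $m\in(-\frac12,\frac12)^n$ and $O(\epsilon)$-close to the product distributions. It respects the symmetries above. On it,*

$$m_i'=m_i+\epsilon\,d_if_i+\epsilon^2d_i\Theta_i+O(\epsilon^3)\quad\text{in }C^3,$$

*where*

$$\Theta_i=\tilde f_i-ff_i+\sum_j(f_j-2m_if_{ij})f_{ij}d_j+\sum_{j<l}\Big(\tfrac43f_{jl}-\tfrac23m_if_{ijl}\Big)f_{ijl}\,d_jd_l.\tag{13}$$

*Proof.* Put $\xi_S=\prod_{i\in S}(x_i-m_i)$ and $d_S=\prod_{i\in S}d_i$. Use as coordinates the means $m$ and the central moments $D_S=\sum_xp(x)\xi_S$ for $|S|\ge2$. At $\epsilon=0$ the map is

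$$m'=m,\qquad D_S'=2^{1-|S|}D_S+O(|D|^2),$$

and it does not depend on $m$ in the second component. Multiply $\epsilon$ by a symmetric cutoff in $m$ that equals $1$ on $[-\frac12,\frac12]^n$ and is supported in $(-1,1)^n$. We may then regard $m$ as lying on a torus. Theorem 11 with $\ell=6$ gives the manifold, and uniqueness gives its symmetry.

To first order, selection adds $\epsilon f_Sd_S$ to $D_S$. Invariance therefore gives

$$D_S=\epsilon\,c_{|S|}f_Sd_S+O(\epsilon^2),\qquad c_t=\frac{2^{1-t}}{1-2^{1-t}} .$$

Only $c_2=1$ and $c_3=1/3$ occur. Relative to the product distribution with means $m$, the population thus has density

$$1+\epsilon\sum_{|S|\ge2}c_{|S|}f_S\xi_S+O(\epsilon^2).$$

Substitute this into $m_i'-m_i=\sum p\,\xi_iw_\epsilon/\sum p\,w_\epsilon$, and expand $f=\sum_Sf_S\xi_S$. Under the product distribution, the first three moments of $\xi_i$ are $0$, $d_i$ and $-2m_id_i$. Collecting terms gives (13). ∎

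Call a vector $\delta\in\mathbb R^n$ *transverse* if it sums to zero in each group. For $i\in\{B1,B2\}$ define

$$\Gamma_i=-(m_{B1}+m_{B2})(d_{B3}+d_{B4}),$$

and define $\Gamma_i$ for $i\in\{B3,B4\}$ by exchanging the two pairs.

**Lemma 13.** *Let $i$ lie in group $a$. On $\Sigma$ we have $f_i=0$. As $k\to\infty$, the restriction of $\Theta_i$ to $\Sigma$ converges, with all derivatives, to*

$$\partial_a\Phi_0-\tfrac43y_ad_aG_a^2 .$$

*For transverse $\delta$ with $\|\delta\|_\infty\le1$, the directional derivatives on $\Sigma$ satisfy $\partial_\delta\Theta_i=G_a^2\,\partial_\delta\Gamma_i+O(1/k)$.*

*Proof.* Each $P_B$ vanishes on $\Sigma$ together with its gradient. Hence so does $f$, and the term $ff_i$ in (13) contributes nothing. We also use three facts.

- If $j,l$ lie in one block $B'$, then $f_{jl}=G_{B'}\partial_j\partial_lP_{B'}$.
- If $j,l$ lie in different blocks, then $f_{jl}=0$ on $\Sigma$ and $\partial_\delta f_{jl}=O(1/k)$.
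- We have $f_{ijl}=O(1/k)$, and it vanishes unless exactly two of the indices share a block. For fixed $i$ this leaves $O(k)$ terms.

Let $B$ be the block of $i$. In the first sum of (13), the terms with $j\notin B$ vanish to second order on $\Sigma$. The terms with $j\in B$ add up to $G_B^2\Gamma_i$, up to second order. On $\Sigma$ this equals $-4y_ad_aG_a^2$. Also $\partial_\delta G_B=O(1/k)$, because $\delta$ is transverse.

In the second sum, the terms $f_{ijl}^2$, and the terms with $j,l$ in different blocks, contribute $O(1/k)$ to both the value and the derivative. What remains is

$$\tfrac43\sum_{B'\ne B}G_{B'}\,\partial_iG_{B'}\,(d_{B'1}+d_{B'2})(d_{B'3}+d_{B'4}).$$

On $\Sigma$ this equals $\frac43\sum_bd_b^2G_b\,\partial_aG_b$. Its transverse derivative is $O(1/k)$. Indeed, $\partial_iG_{B'}=O(1/k)$, $\partial_\delta G_{B'}=O(1/k)$, and the sum of $\delta$ over the blocks $B'\neq B$ of either group is $O(1)$.

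Finally, $\tilde f_i$ is an expected difference quotient of $\Phi$. By the law of large numbers it converges on $\Sigma$ to $\partial_a\Phi$. For $j\ne i$, the derivative $\tilde f_{ij}$ is $O(1/k)$, and on $\Sigma$ it depends only on the groups of $i$ and $j$. Hence $\partial_\delta\tilde f_i=O(1/k)$.

The limiting value of $\Theta_i$ is therefore

$$\partial_a\Phi+\tfrac43\sum_bd_b^2G_b\,\partial_aG_b-4y_ad_aG_a^2=\partial_a\Phi_0-\tfrac43y_ad_aG_a^2 .$$

The restrictions to $\Sigma$ are polynomials of bounded degree, so their derivatives converge too. ∎

### 6.3 The cycle and its stability

**Theorem 14.** *There is an $n$ such that the following holds for $n$ unlinked loci with two alleles each. For all sufficiently small $\epsilon>0$, the dynamics (1) with landscape $w_\epsilon$ has an asymptotically stable invariant closed curve that contains no equilibrium. Consequently, for every $s>0$ there is a nonempty open set of landscapes with values in $[1-s,1+s]$, and a nonempty open set of initial populations, whose trajectories do not converge and keep all allele frequencies in $[\frac14,\frac34]$ forever.*

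*Proof.* **The cycle.** By symmetry, $\Sigma$ is invariant under the reduced map of Lemma 12. On $\Sigma$ that map is $y'=y+\epsilon^2V(y)+O(\epsilon^3)$, where $V_a=d_a\Theta_i$ for $i$ in group $a$. By Lemma 13, $V$ converges as $k\to\infty$ to the field with components $d_a(\partial_a\Phi_0-\frac43y_ad_aG_a^2)$.

Put $\zeta=(y_1+\mathrm iy_2)/\eta$ and rescale time by $\eta^2$. This limiting field becomes

$$\dot\zeta=\tfrac43(1-|\zeta|^2)\zeta+\tfrac23\,\mathrm i\,|\zeta|^2\zeta+O(\eta^2).$$

Fix $\eta$ small. For all large $k$, the field $V$ then has a hyperbolic attracting cycle close to the circle $|y|=\eta$.

As $\epsilon\to0$, the $\lfloor\epsilon^{-2}\rfloor$-th iterate of the map on $\Sigma$ converges in $C^2$ to the time-one map of $V$. Theorem 11 gives an invariant curve $\mathcal C$ of this iterate, which is $C^2$-close to the cycle and normally attracting within $\Sigma$. By uniqueness, $\mathcal C$ is invariant under the map itself and under $y\mapsto-y$.

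In the polar angle, the motion on $\mathcal C$ is $\vartheta'=\vartheta+\epsilon^2\omega(\vartheta)$. Here $\omega$ has period $\pi$, is bounded in $C^1$, and is bounded below by a positive constant, all uniformly in $\epsilon$.

**Averages along the cycle.** Let $\phi$ be a $C^1$-bounded function on $\mathcal C$, and let $\bar\phi$ be its mean with respect to the normalized measure $d\vartheta/\omega$. The equation $\omega\,\partial_\vartheta\psi=\phi-\bar\phi$ has a periodic solution, and

$$\psi(\vartheta')-\psi(\vartheta)=\epsilon^2(\phi-\bar\phi)+O(\epsilon^4).$$

So long orbit averages of $\phi$ equal $\bar\phi+O(\epsilon^2)$, uniformly on $\mathcal C$. The function $d_aG_a$ is odd, so its mean is $0$. The mean of $G_a^2$ is bounded below by a positive constant that does not depend on $k$ or $\epsilon$.

**Transverse directions.** For each group $a$, the transverse vectors supported on that group split into four subspaces. In each of them, the restriction of a vector to every block is a multiple of one of the patterns in the table below. These eight subspaces are pairwise inequivalent, absolutely irreducible, nontrivial representations of $\mathcal G$. At each point of $\Sigma$, the derivative of the reduced map therefore acts on each of them as a scalar $\lambda$.

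Differentiate the formula of Lemma 12. The term that comes from differentiating $d_i$ in $d_i\Theta_i$ is $-2y_a\epsilon^2\Theta_i=\log(d_a'/d_a)+O(\epsilon^3)$, where $d_a'$ is the value of $d_a$ in the next generation. By Lemma 13, the remaining terms are as follows, up to an error $\epsilon^2O(1/k)+O_k(\epsilon^3)$.

| Pattern in each block | $\log\lambda-\log(d_a'/d_a)$ |
|---|---|
| $(1,-1,1,-1)$ | $2\epsilon\,d_aG_a-2\epsilon^2d_a^2G_a^2$ |
| $(1,-1,-1,1)$ | $-2\epsilon\,d_aG_a-2\epsilon^2d_a^2G_a^2$ |
| $(1,1,-1,-1)$ | $-4\epsilon^2d_a(1+y_a^2)G_a^2$ |
| $(1,1,1,1)$ | $-4\epsilon^2d_a(1-3y_a^2)G_a^2$ |

In the first two rows, $\partial_\delta\Gamma_i=0$, and the negative term comes from expanding $\log(1\pm2\epsilon d_aG_a)$.

Along an orbit in $\mathcal C$, the terms $\log(d_a'/d_a)$ telescope, and the terms $\pm2\epsilon d_aG_a$ have average $O_k(\epsilon^3)$. Every long orbit average of $\log\lambda$ is thus at most

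$$\epsilon^2\big(-c_\eta+O(1/k)\big)+O_k(\epsilon^3),$$

where $c_\eta>0$ depends only on $\eta$. Fix $k$ large. This bound is then negative for all small $\epsilon$.

**Conclusion of the proof.** Along $\mathcal C$, the derivative of $F$ preserves the nested tangent spaces of $\mathcal C$, of $\Sigma$, of the manifold of Lemma 12, and of the simplex. It contracts each of the three successive quotients exponentially. Hence it contracts the normal bundle of $\mathcal C$, and $\mathcal C$ is asymptotically stable.

Choose a small open neighborhood $\mathcal U$ of $\mathcal C$ with $F(\overline{\mathcal U})\subset\mathcal U$. We may assume that $\overline{\mathcal U}$ contains no equilibrium and that all allele frequencies in it lie in $[\frac14,\frac34]$. These properties persist under small changes of the landscape. Since $w_\epsilon\to1$ as $\epsilon\to0$, the last assertion follows. ∎

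## 7 Conclusion

Under weak selection, a haploid population has no stable polymorphic equilibrium, whatever the number of genes and however they interact. This holds for the exact dynamics, and for unlinked genes "weak" means below an absolute constant.

The stronger prediction that diversity is almost always lost does not extend to the exact dynamics with many genes. MWUA increases mean fitness away from equilibria [4], so it cannot exhibit the cycles of Theorem 14. Those cycles exist at every small selection strength.

Several questions remain. We have not optimized the threshold $cr^C$, and it is natural to ask whether $s\le cr$ suffices. We have not addressed strong selection. The cycles occur near highly symmetric landscapes, and we do not know how few loci they need or how common they are in random landscapes.

## A Proof of Theorem 10

We first check that $F$ is a local diffeomorphism near the simplex, within its affine hull. Selection is one, because selection with fitness $1/w$ inverts it. For recombination, use Hoeffding components relative to the uniform distribution. For $W\neq\emptyset$,

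$$(\phi*\phi)^W=2\tau_W\phi^W+(\text{terms involving only proper subsets of }W).$$

The Jacobian is therefore triangular with nonzero diagonal. It follows that preimages of null sets under $F$ are null.

By Theorem 9, every non-neutral equilibrium is linearly unstable. The center-stable manifold theorem [20, Theorem III.7] gives such a point a neighborhood with the following property: all points whose forward orbits stay in it lie on a $C^1$ disc of positive codimension.

By Lindelöf's lemma, countably many of these neighborhoods cover the non-neutral equilibria. A trajectory that converges to one of these equilibria eventually stays in one of the neighborhoods. Its initial point therefore lies in an iterated preimage of one of countably many null sets. This proves the first assertion.

For the second, the limit of a convergent trajectory is an equilibrium, and its support is a product set. If the limit is polymorphic, its support contains two genotypes that differ at exactly one locus. Their fitnesses differ, so the equilibrium is non-neutral and the first assertion applies. ∎
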